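\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\MM}{\mathscr M}
\newcommand{\sHom}{\mathscr Hom}

\title[Halphen's gaps]{On the genus of a smooth space curve\\ and Halphen's gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If $C\subset\PP^3_k$ is a smooth connected curve of degree $d>s(s-1)$ on no surface of degree less than $s$, and $\operatorname{char}k=0$, its genus is at most Halphen's bound $G(d,s)$. Not every smaller value is attained. We find all the values that are attained, for every $s\ge5$ and every $d\ge 12s^2$: the missing ones form at most two explicit intervals, within $2s-7$ of $G(d,s)$. Apart from finitely many pairs $(d,s)$, we prove that every genus $g\le G(d,s)-2s+6$ is attained in the whole range $d>s(s-1)$, and that for $d\ge 2s^2$ the same list holds, together with a conjecture of Ballico and Ellia.
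\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Let $C\subset\PP^3_k$ be a smooth connected curve of degree $d$ and genus $g$, with $k$ algebraically closed of characteristic 0, and let $s(C)$ be the least degree of a surface containing $C$. Halphen's problem asks for the possible triples $(d,g,s(C))$. Suppose that $d>s(s-1)$, which is the so-called Range C, and write $d=st-r$ with $0\le r<s$. Gruson and Peskine prove in \cite{GP1} (see also \cite{Harris}) that the largest genus of a curve with $s(C)\ge s$ is:
\[G(d,s)=1+\frac d2\left(\frac ds+s-4\right)-\frac{r(s-r)(s-1)}{2s}.\]
The bound comes from the general plane section of $C$, whose Hilbert function is of decreasing type. Bonacini in \cite{B} traces this property, in any characteristic, to the irreducibility of the general minimal curve through the section.

Much less is known about the genera below the maximum. The pairs $(d,g)$, with no condition on $s(C)$, are determined in \cite{GP2}, and the curves on surfaces of degree at most 4 are studied in \cite{GP2} and \cite{Mori}. A triple $(d,g,s)$ with $0\le g\le G(d,s)$ for which there is no curve with $s(C)\ge s$ is called a \emph{Halphen gap}. Such gaps were found by Ellia \cite{E} and by Dolcetti \cite{D}, who treats the case $g=G(d,s)-1$. Ballico and Ellia conjecture in \cite[\S1]{BE} that in Range C there are none with $g\le G(d,s+1)$. For reducible curves the question is considered in \cite{Ba}.

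In \S6 we prove that, if $s\ge5$ and $d\ge 12s^2$, a curve of degree $d$ and genus $g$ with $s(C)=s$ exists if and only if $0\le g\le G(d,s)$ and $G(d,s)-g$ does not belong to the set:
\begin{equation}\label{E:gaps}
\Lambda=\begin{cases}
[1,s-3]\cup[s,2s-7]&\text{if } r=0\\
[1,s-4]&\text{if } r=1 \text{ or } r=s-1\\
[1,\min(r,s-r)-3]&\text{if } 2\le r\le s-2.
\end{cases}
\end{equation}
For example, for $s=5$ and $d\ge300$ the missing genera are $G(d,5)-1$, when $d\equiv0,\pm1 \pmod 5$, and $G(d,5)-2$, when $d\equiv 0\pmod 5$. For $s\ge3000$ we prove that every $g\le G(d,s)-2s+6$ is attained in all of Range C, and that the list \eqref{E:gaps} is already correct for $d\ge2s^2$. The last bound is optimal up to a term linear in $s$. So only finitely many pairs $(d,s)$ escape our existence theorem, namely those with $s<3000$ and $d<12s^2$. For $d<2s^2$ we determine the genera above $G(d,s)-2s+6$ completely only when $1\le r\le s/2$.

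In \S3 we show that the values in $\Lambda$ are missing. For the first interval we follow the classical route (plane section, lifting, liaison), and the result overlaps with those of \cite{E} and \cite{D}. The main point of the paper is the existence of all the other genera, proved in \S4 and \S5. The use of sums of squares on a special surface goes back to \cite{GP2}, and the use of K3 surfaces to \cite{Mori} and \cite{K}. What lets us reach every genus on surfaces of any degree is to put on the surface some double lines, whose arithmetic genus can be varied one unit at a time.

\section{Preliminaries and notation}

We fix $s\ge5$ and $d=st-r>s(s-1)$, with $0\le r<s$, so that $t\ge s$. A \emph{curve} is a locally Cohen--Macaulay scheme of pure dimension 1; the empty curve has $p_a=1$. The class of a plane is denoted by $H$.

\begin{definition}
We say that the genus $g$, or the number $\Delta=G(d,s)-g$, \emph{occurs} if there is a smooth connected curve $C\subset\PP^3$ of degree $d$ and genus $g$ with $s(C)=s$.
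\end{definition}
By B\'ezout's theorem the condition $s(C)=s$ means that $C$ lies on an integral surface of degree $s$. Let us put:
\[\Phi(e,g)=\frac{e^2}s+(s-4)e-2g+2,\qquad \varepsilon(\rho)=\frac{\rho(s-\rho)(s-1)}s=\frac{\rho^2}s+\rho(s-1-\rho).\]
If $W$ is a curve of degree $e$, and $\rho$ is the remainder of $e$ modulo $s$, we write $\Phi(W)=\Phi(e,p_a(W))$ and we call $\Delta(W)=(\Phi(W)-\varepsilon(\rho))/2$ the \emph{defect} of $W$. Then:
\begin{equation}\label{E:defect}
\Delta(W)=\begin{cases}G(d,s)-p_a(W)&\text{if } e=d\\ (e-1)(e-2)/2-p_a(W)&\text{if } e\le s.\end{cases}
\end{equation}
By the genus formula for liaison \cite{PS}, two curves linked by a surface of degree $s$ and any other surface have the same defect. If $W$ is a Cartier divisor on a surface of degree $s$, adjunction gives $\Phi(W)=(W\cdot H)^2/s-W^2$. In this case all the curves in the linear systems $|jH\pm W|$ have the defect of $W$.

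We will use the following known results.

\begin{theorem}[\cite{GP1}]\label{T:GP}
A smooth connected curve of degree $d$ with $s(C)\ge s$ has genus at most $G(d,s)$, and $G(d,s)$ occurs. This holds for any $s\ge 2$ and $d>s(s-1)$.
\end{theorem}

The \emph{$h$-vector} $(h_i)$ of a finite scheme $X\subset\PP^2$ is the first difference of its Hilbert function.

\begin{theorem}[\cite{Harris}, \cite{MR}, {\cite[\S4]{B}}]\label{T:dec}
The $h$-vector of the general plane section of an integral curve is of decreasing type: once it starts to decrease, it decreases strictly until it reaches $0$.
\end{theorem}

\begin{theorem}[\cite{S}, {\cite[Theorem 3.16]{HU}}, \cite{Mi}; see {\cite[\S2]{Go}}]\label{T:lift}
Let $X$ be the general plane section of a nonplanar curve $W\subset\PP^3$. If the ideal of $X$ in its plane has no minimal syzygy of degree $\le j+2$, then $H^0(\II_W(j))\to H^0(\II_X(j))$ is surjective.
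\end{theorem}

\begin{theorem}[\cite{H}]\label{T:Hart}
A nonplanar curve of degree $e\ge3$ has $p_a\le (e-2)(e-3)/2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1(iv)]{K}}]\label{T:K3}
If $n\ge2$, $e>2n+1$ and $0\le g<e^2/4n$, some smooth K3 surface of degree $2n$ in $\PP^{n+1}$ contains a smooth connected curve of degree $e$ and genus $g$.
\end{theorem}

Let us recall the double lines of Ferrand \cite{F}. If $L$ is the line $x_0=x_1=0$ and $A,B\in k[x_2,x_3]$ are coprime forms of degree $\delta\ge0$, the ideal $(x_0^2,x_0x_1,x_1^2,x_0B-x_1A)$ defines a curve $Z$ of degree 2 and genus $-\delta$. It lies locally on a smooth surface, and:
\begin{equation}\label{E:double}
\II_L/\II_Z\cong\OO_L(\delta-1),\qquad \II_Z/\II_L^2\cong\OO_L(-\delta-1).
\end{equation}
Its tangent plane at a given point can be any plane through $L$. Every nonreduced curve of degree 2 has this form.

\begin{lemma}\label{L:Bert}
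Let $Z$ be a curve in a smooth projective threefold, lying locally on a smooth surface. Let $\mathscr L$ be an ample line bundle such that $\II_Z\otimes\mathscr L$ is globally generated. Then the surface $S$ defined by a general section is integral and normal, and $Z$ is a Cartier divisor on $S$.
\begin{proof}
By Bertini's theorem $S$ is smooth outside $Z$. It is smooth at the general point of each component of $Z$, since $\II_Z$ contains there the equation of a smooth surface. So $S$ is normal, and it is connected by ampleness. Finally, $\II_Z/\II_Z^2\otimes\mathscr L$ is a globally generated bundle of rank 2 on a curve, so its general section vanishes nowhere. This means that $\II_{Z/S}$ is locally principal.
\end{proof}
\end{lemma}

We will also use the fact that, on a normal projective surface, the general member of a base point free linear system with positive self-intersection is smooth and connected.

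\section{The plane section and the gaps}

In this section $S\subset\PP^3$ is an integral surface of degree $s$ and $W\subset S$ is a curve of degree $d$. Let $\Pi$ be a general plane, $Y=S\cap\Pi$ and $X=W\cap\Pi$. Since $Y$ is integral and $d>s(s-1)$, no curve of degree less than $s$ contains $X$.

\begin{definition}
Let $\Sigma\subset\{1,\dots,s-1\}$. We say that $W$ has \emph{type} $\Sigma$ if, for some $u\ge s$, the $h$-vector of $X$ satisfies $h_i=\min(i+1,s)$ for $0\le i<u$, and its remaining nonzero terms are the elements of $\{1,\dots,s-1\}\setminus\Sigma$ in decreasing order.
\end{definition}
In this case $d=su-e$, where $e=\sum_{p\in\Sigma}p$, and so $e\equiv r\pmod s$. By Theorem \ref{T:dec} every integral $W$ has a type. Let us define $\Delta(\Sigma)$ by:
\begin{equation}\label{E:type}
\begin{split}
2\Delta(\Sigma)+\varepsilon(r)&=\frac{e^2}s+(s-1)e-\sum p^2-2\sum_{p<p'}p\\
&=\frac{s-1}s\sum p(s-p)-\frac2s\sum_{p<p'}p(s-p'),
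\end{split}
\end{equation}
where $p,p'$ run through $\Sigma$. Let $K_i$ be the cokernel of $H^0(\II_W(i))\to H^0(\II_X(i))$ and let $\kappa=\sum_i\dim K_i$.

\begin{lemma}\label{L:type}
If $W$ has type $\Sigma$, then $\Delta(W)=\Delta(\Sigma)+\kappa$.
\begin{proof}
The first difference of the Hilbert function of $W$ in degree $i$ is $h_0+\dots+h_i+\dim K_i$. Summing over $i$ we get $p_a(W)=1+\sum(i-1)h_i-\kappa$. For $\Sigma=\emptyset$ we have $2\sum(i-1)h_i=su(s+u-4)$. In general a value $v\notin\Sigma$ of the decreasing part is in position $u+s-1-v-\#\{p\in\Sigma: p>v\}$, so that:
\[\sum(i-1)h_i=\frac{su(s+u-4)}2-\sum p(u+s-2-p)-\sum\binom p2+\sum_{p<p'}p.\]
Substituting this and $d=su-e$ in $\Phi(W)$ we obtain the first line of \eqref{E:type}, plus $2\kappa$.
\end{proof}
\end{lemma}

Let $\Sigma_r=\{r\}$ for $r\ne0$ and $\Sigma_0=\emptyset$, so that $\Delta(\Sigma_r)=0$. Let $\gamma$ be $s-2$ if $r=0$, $s-3$ if $r\in\{1,s-1\}$, and $\min(r,s-r)-2$ otherwise. The first interval of $\Lambda$ is then $[1,\gamma-1]$.

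\begin{lemma}\label{L:comb}
Let $\Sigma\neq\Sigma_r$ have sum congruent to $r$. Then $\Delta(\Sigma)\ge\gamma$. If $r=s-2$, then $\Delta(\Sigma)\ge s-4$. If $r=0$, then either $\Sigma=\{1,s-1\}$ and $\Delta(\Sigma)=s-2$, or $\Delta(\Sigma)\ge2s-6$.
\begin{proof}
The set $\Sigma$ has $j\ge2$ elements. Replace the least one $p$ by $p-1$ and the greatest one $p'$ by $p'+1$, and discard $0$ and $s$ if they appear. By the first line of \eqref{E:type} the replacement lowers $\Delta(\Sigma)$ by $p'-p+2-j\ge1$, and by the second line the discarding has no effect. Repeating this move we arrive at $\Sigma_r$. If $r\ne0$, the last move starts from one of the sets:
\[\{1,r-1\}\ (r\ge3),\qquad\{r+1,s-1\}\ (r\le s-3),\qquad\{1,r,s-1\}\ (2\le r\le s-2),\]
and it lowers the value by $r-2$, $s-r-2$ and $s-3$ respectively. If $r=0$, it starts from $\{1,s-1\}$ and lowers the value by $s-2$. A move that discards $0$ (resp.\ $s$) gives a set without $1$ (resp.\ $s-1$). So the only move leading to $\{1,s-1\}$ starts from $\{2,s-2\}$, and it lowers the value by $s-4$.
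\end{proof}
\end{lemma}

\begin{lemma}\label{L:link}
Suppose that $W$ has type $\Sigma_r$.
\begin{enumerate}
\item If $r\le s-3$, then $W$ is linked, by $S$ and a surface of degree $t$, to a curve $\Gamma$ of degree $r$.
\item If $r\ge3$, then $\II_{W/S}\cong\II_{\Gamma/S}(1-t)$ for a curve $\Gamma\subset S$ of degree $s-r$.
\end{enumerate}
In both cases $\Delta(W)=\Delta(\Gamma)$.
\begin{proof}
Up to degree $t+s-r-2$ the $h$-vector of $X$ is that of a complete intersection of type $(s,t)$. So in these degrees the ideal of $X$ is generated by the equation of $Y$ and a form $f$ of degree $t$ prime to it. Hence it has no minimal syzygy of degree $\le t+s-r-1$. If $r\le s-3$, then $f$ lifts by Theorem \ref{T:lift}, and this proves (1).

For (2), link $W$ to a curve $W^*$ by $S$ and a surface of large degree $T$. The $h$-vector of $W^*\cap\Pi$ is obtained by subtracting $h_{s+T-2-i}$ from the $i$-th term of the $h$-vector of the complete intersection \cite{DGO}. So $W^*$ has type $\{s-r\}$ and degree $s(T-t+1)-(s-r)$. By (1) it is linked to a curve $\Gamma$ of degree $s-r$ by $S$ and a surface of degree $T-t+1$. Therefore $\II_{W/S}(T)\cong\sHom(\II_{W^*/S},\OO_S)\cong\II_{\Gamma/S}(T-t+1)$.
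\end{proof}
\end{lemma}

\begin{proposition}\label{P:gaps}
No $\Delta$ with $0<\Delta<\gamma$ occurs. If $r=0$ and $t\ge2s-6$, no $\Delta$ with $s\le\Delta\le2s-7$ occurs.
\begin{proof}
Let $C\subset S$ be smooth and connected, of degree $d$, genus $g$ and defect $\Delta$.

If $0<\Delta<\gamma$, then $C$ has type $\Sigma_r$ by Lemmas \ref{L:type} and \ref{L:comb}. Apply Lemma \ref{L:link}(1) if $r\le s/2$ and Lemma \ref{L:link}(2) otherwise. We get a curve $\Gamma$ of degree $\rho=\min(r,s-r)$ and defect $\Delta>0$. By \eqref{E:defect} $\Gamma$ is not planar, so $\rho\ge2$. Then $\Delta\ge\rho-2=\gamma$, by Theorem \ref{T:Hart} if $\rho\ge 3$. This is a contradiction.

Now let $r=0$ and $s\le\Delta\le2s-7$. The type $\emptyset$ would give $\Delta=0$ by Lemma \ref{L:link}. So $C$ has type $\{1,s-1\}$, and $\kappa=\Delta-(s-2)\le s-5$.

\begin{claim}
There are lines $L,L'\subset S$ with $\II_{(C\cup L)/S}\cong\II_{L'/S}(-t)$ and $\Delta(C\cup L)=0$.
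\begin{proof}[Proof of Claim 1]
Let $R$ be the homogeneous coordinate ring of $Y$, which is a domain, and let $I\subset R$ be the ideal of $X=C\cap\Pi$. From the $h$-vector we see that $I_t=0$ and that $\dim I_{t+j}=\binom{j+2}2-1$ for $1\le j\le s-3$. Since $\dim I_{t+2}=5$, a basis $f_1,f_2$ of $I_{t+1}$ satisfies a relation $af_1+bf_2=0$ with $a,b$ linear forms, necessarily independent. So $J=(f_1,f_2)$ is isomorphic to $(a,b)R(-t)$. Comparing dimensions, $J_{t+j}=I_{t+j}$ for $1\le j\le s-3$.

Let $X'\supset X$ be the subscheme of $Y$ defined by $J$. The point $a=b=0$ lies on $Y$, because otherwise $\II_{X'/Y}(t)\cong\OO_Y$ and $I_t\ne0$. Hence $J$ is saturated and $X'$ has length $d+1$. Its $h$-vector equals $s$ from degree $s-1$ to degree $t$ and then continues with $s-2,s-3,\dots,1$.

Since $\kappa\le s-5$, we have $K_{t+j}=0$ for some $j$ with $1\le j\le s-3$. Take the subscheme of $S$ cut by the surfaces of degree $t+j$ through $C$, and remove its isolated and embedded points. This curve has general plane section $X'$. So it is the union of $C$ and a line $L$, and it has type $\{s-1\}$. The claim follows from Lemma \ref{L:link}(2).
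\end{proof}
\end{claim}

Let $\lambda$ be the length of $C\cap L$. Since $p_a(C\cup L)=g+\lambda-1$ and $G(d+1,s)=G(d,s)+t-1$, we get:
\begin{equation}\label{E:lambda}
\lambda=t+\Delta.
\end{equation}

\begin{claim}
$S$ is singular along $L$.
\begin{proof}[Proof of Claim 2]
By Claim 1 we can regard $\MM=\II_{C/S}(t)$ as a sheaf of rational functions on $S$ containing $\II_{L'/S}$, with quotient $\OO_L(t-\lambda)=\OO_L(-\Delta)$. Since $\MM$ is Cohen--Macaulay, it is determined by its stalks in codimension one.

Suppose that $L\ne L'$. Let $\mathscr N=\sHom(\II_{L/S},\OO_S)$, so that $\mathscr N/\OO_S\cong\omega_L(4-s)=\OO_L(2-s)$. At the generic point of $L$ the quotient $\MM/\OO_S$ has length one, so there $\MM=\mathscr N$. Multiplication by a linear form vanishing on $L'$ and not on $L$ therefore maps $\mathscr N(-1)$ into $\MM$ and $\OO_S(-1)$ into $\II_{L'/S}$. It induces a nonzero map $\OO_L(1-s)\to\OO_L(-\Delta)$, which is impossible as $\Delta\ge s$.

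So $L=L'$. If $S$ were smooth at the generic point of $L$, we would have $\MM=\OO_S$. Then $C$ would be a complete intersection and $\Delta=0$.
\end{proof}
\end{claim}

Let $m\ge2$ be the multiplicity of $S$ along $L$, and let $S'$ be the strict transform of $S$ in the blow-up of $\PP^3$ along $L$, with exceptional divisor $E$. Then $K_{S'}=(s-4)H-(m-1)E$. Let $\widetilde S$ be the minimal resolution of the normalization of $S'$. Its canonical class is the pull-back of $K_{S'}$ minus an effective divisor lying over the singular locus. The curve $C$ is not in the singular locus of $S$, since $Y$ has fewer than $d$ singular points. Being smooth, it lifts isomorphically to $\widetilde S$, and $E\cdot C=\lambda$. Adjunction and the Hodge index theorem give:
\[2g-2\le \frac{d^2}s+(s-4)d-\lambda,\]
that is $2\Delta\ge\lambda$. By \eqref{E:lambda} we get $\Delta\ge t\ge2s-6$, a contradiction.
\end{proof}
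\end{proposition}

\section{Curves on normal surfaces}

Fix a plane $\Pi$ and a line $\ell\subset\Pi$. We call \emph{configuration} a disjoint union $Z'$ of lines and double lines, none supported in $\Pi$, such that $Z'\cap\Pi$ is a subscheme of $\ell$ and each double line has genus $-\delta_i$ with $0\le\delta_i\le s-2$. The number of components and the $\delta_i$ can be chosen freely: take lines through distinct points of $\ell$, in distinct planes through $\ell$, and double them so that they are tangent to these planes at the points of $\ell$.

\begin{lemma}\label{L:surf}
Let $Z'$ be a configuration of degree $c\le s-1$. Then $\II_{Z'}$ is $(s-1)$-regular, and $Z'$ lies on a normal surface $S$ of degree $s$ such that:
\begin{enumerate}
\item $S\cap\Pi$ consists of distinct lines $\ell,L_1,\dots,L_{s-1}$, and the $L_j$ do not meet $Z'$;
\item these lines and the components of $Z'$ are Cartier divisors on $S$.
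\end{enumerate}
\begin{proof}
Let $W$ be obtained from $Z'$ by replacing each double line with the first infinitesimal neighbourhood of its support. The ideal of a line and its square have linear resolutions starting in degrees 1 and 2. The components being disjoint, the tensor product of these resolutions resolves $\II_W$, which is therefore $c$-regular. By \eqref{E:double} we have $\II_{Z'}/\II_W\cong\bigoplus\OO_{\PP^1}(-\delta_i-1)$, and so $\II_{Z'}$ is $(s-1)$-regular.

Choose general lines $L_j\subset\Pi$. As $H^1(\II_{Z'}(s-1))=0$, the equation of $\ell+\sum L_j$ extends to a form $f\in H^0(\II_{Z'}(s))$. Let $z$ be the equation of $\Pi$, and define $S$ by $f+zU$, with $U$ a general section of the globally generated sheaf $\II_{Z'}(s-1)$. The singular points of $S\cap\Pi$ are finite in number and are not on $Z'$, so $S$ is smooth at them. Hence $S$ is smooth along $S\cap\Pi$. It follows that its singularities are isolated and that it is normal. At a point $P\in Z'\setminus\Pi$, the condition $f+zU\in\mathfrak m_P\II_{Z'}$ has codimension 2 in $U$. So for general $U$ it holds at no point, and $Z'$ is Cartier.
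\end{proof}
\end{lemma}

On this surface a line has self-intersection $-(s-2)$, a double line of genus $-\delta$ has self-intersection $-2(s-3+\delta)$, and $\ell\cdot Z_i=\deg Z_i$ for each component $Z_i$ of $Z'$.

\begin{lemma}\label{L:move}
Let $Z$ be an effective Cartier divisor of degree less than $2s$ on a normal surface $S$ of degree $s$, whose components are reduced curves or double lines of genus at least $1-s$. Suppose that $\OO_S(sH-Z)$ is globally generated and that $\Delta(Z)\le(s-2)^2$. Then $\Delta(Z)$ occurs in each of the following cases:
\begin{enumerate}
\item $\deg Z\equiv r\pmod s$;
\item $\deg Z\equiv -r\pmod s$ and $d\ge2s^2$.
\end{enumerate}
\begin{proof}
In case (1) the class $C=jH-Z$ of degree $d$ has $j\ge s$, so it is base point free. In case (2) the class $C=jH+Z$ of degree $d$ has $j\ge2s-1$. By \eqref{E:double} we have $H^0(\OO_Z(-s))=0$, so $\omega_Z$ is $(s+1)$-regular. From $H^1(\OO_S(j))=0$ and the sequence:
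\[0\to\OO_S(j)\to\OO_S(C)\to\omega_Z(j+4-s)\to0\]
we see that $C$ is base point free. In both cases $C^2=d^2/s-\Phi(Z)>0$, and the general member of $|C|$ is smooth and connected, with defect $\Delta(Z)$.
\end{proof}
\end{lemma}

\begin{proposition}\label{P:top}
Every $\Delta$ with $2s-6\le\Delta\le(s-2)^2$ occurs. If $r\le s/2$ or $d\ge2s^2$, every $\Delta\notin\Lambda$ with $0\le\Delta\le2s-7$ occurs as well.
\begin{proof}
Let $\alpha(0)=2s-6$, $\alpha(1)=s-3$, $\alpha(2)=0$ and $\alpha(\rho)=2\rho-6$ for $3\le\rho\le s-1$.

\begin{claim}
If $0\le\rho\le s-1$ and $\alpha(\rho)\le\Delta\le(s-2)^2$, there is a divisor $Z$ as in Lemma \ref{L:move} with $\deg Z\equiv\rho\pmod s$ and $\Delta(Z)=\Delta$.
\begin{proof}[Proof of Claim 3]
Take a configuration $Z'$ of degree $c$, $2\le c\le s-1$, with $\lfloor c/2\rfloor$ double lines, and the surface $S$ of Lemma \ref{L:surf}. Let $b=\rho-c$ if $c<\rho$ and $b=\rho-c+s$ otherwise, so that $1\le b\le s$. Put:
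\[P=\ell+L_1+\dots+L_{b-1},\qquad P'=L_b+\dots+L_{s-1},\qquad Z=Z'+P.\]
Since $P'$ does not meet $Z'$, we have an exact sequence:
\[0\to\OO_S((s-1)H-Z')\to\OO_S(sH-Z)\to\OO_{P'}(s-b)\to0.\]
The first term is globally generated and has $H^1=0$ by Lemma \ref{L:surf}. So $\OO_S(sH-Z)$ is globally generated.

We have $P^2=-b(s-1-b)$, $P\cdot Z'=c$ and $Z'^2=-c(s-2)-2\sum(\delta_i-1)$. This gives $\Delta(Z)=\beta_c+\sum(\delta_i-1)$, where:
\[\beta_c=\frac{c(2\rho-3-c)}2+\begin{cases}0&\text{if } c<\rho\\ s(c-\rho)+\rho&\text{if } c\ge\rho.\end{cases}\]
Varying the $\delta_i$ we obtain all the integers from $\beta_c-1$ to $\beta_c+\lfloor c/2\rfloor(s-3)$. Now $\beta_2-1=\alpha(\rho)$, $\beta_{c+1}-\beta_c\le s-2$ and $\beta_{s-1}=(s-1)(s-2)/2$. So these intervals cover all the integers from $\alpha(\rho)$ to $\beta_{s-1}+(s-2)(s-3)/2=(s-2)^2$.
\end{proof}
\end{claim}

\begin{claim}
If $3\le\rho\le s$ and $\rho-2\le\Delta\le s-1$, there is a divisor $Z$ as in Lemma \ref{L:move} with $\deg Z=\rho$ and $\Delta(Z)=\Delta$.
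\begin{proof}[Proof of Claim 4]
We use the extremal curves of \cite{H} and \cite{MP}. Let $a=\Delta-\rho+2$, and let $Q,A,B\in k[x_2,x_3]$ be general forms of degrees $\rho-2$, $a$ and $\Delta$. Let $Z$ be defined by:
\[(x_0^2,\ x_0x_1,\ x_1^2Q,\ x_0B-x_1QA).\]
Multiplication by $Q$ gives an exact sequence $0\to\OO_{Z_0}(2-\rho)\to\OO_Z\to\OO_P\to0$. Here $Z_0$ is a double line of genus $-\Delta$ on $x_0=x_1=0$, and $P$ is the plane curve $x_0=Q=0$. So $Z$ is a curve of degree $\rho$ and genus $(\rho-2)(\rho-3)/2-a$, and its defect is $\Delta$. The last generator defines a surface that is smooth along the line $x_0=x_1=0$, and elsewhere $Z$ coincides with $P$. The four generators have degree at most $s$, and so Lemma \ref{L:Bert} provides $S$.
\end{proof}
\end{claim}

Since $\alpha(r)\le2s-6$, the first statement follows from Claim 3 and Lemma \ref{L:move}(1). For the second one, $\Delta=0$ occurs by Theorem \ref{T:GP}. If $r=0$, the values $s-2$ and $s-1$ are given by Claim 4 with $\rho=s$. If $r\ne0$, let $\rho=\min(r,s-r)$. For $\rho\le2$ we have $\alpha(\rho)=\gamma$, and for $\rho\ge3$ we have $\gamma=\rho-2$ and $\alpha(\rho)<s$. So the two claims give all the defects from $\gamma$ to $(s-2)^2$ with $\deg Z\equiv\rho\pmod s$. We conclude by Lemma \ref{L:move}(1) if $r\le s/2$ and by Lemma \ref{L:move}(2) otherwise.
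\end{proof}
\end{proposition}

For the rest of the paper we put $q_0(n)=n^2/4+2n-2$.

\begin{proposition}\label{P:large}
If $d\ge12s^2$, every $g$ with $d^2/(2s+2)\le g<G(d,s)-(s-2)^2$ occurs.
\begin{proof}
Let $n=s-1$. We use a configuration made of a double line $Z_0$ of genus $-\delta$, $0\le\delta\le n-1$, and of three lines $M_1,M_2,M_3$ if $s\ge6$, or one line $M_1$ if $s=5$. On the surface of Lemma \ref{L:surf} let $F=H-\ell=\sum L_j$, and consider the divisors:
\[V=Z_0+\sum a_iM_i+\sum_{j=1}^nv_jL_j,\qquad a_i,v_j\ge0.\]
We have $F^2=F\cdot V=0$, $F\cdot H=n$, and:
\[-V^2=2(n-2)+2\delta+(n-1)\sum a_i^2+q(v),\qquad q(v)=n\sum v_j^2-\Big(\sum v_j\Big)^2.\]

\begin{claim}
Let $e$ and $q\ge q_0(n)$ be integers with $q\equiv(n-1)e\pmod2$. Then we can choose $\delta$ and $V$ such that $\deg V\equiv e\pmod n$, $-V^2=q$, and:
\[\sum a_i+\sum v_j\le\begin{cases}3n/2+\sqrt{3(q-q_0(n))/(n-1)}&\text{if } n\ge5\\ 1+\sqrt{3(q-4)}&\text{if } n=4.\end{cases}\]
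\begin{proof}[Proof of Claim 5]
Let $n\ge5$, and let $\nu=a_1^2+a_2^2+a_3^2$ be the largest sum of three squares with $(n-1)\nu\le q-q_0(n)$. Then $\sum a_i\le\sqrt{3\nu}$. Every positive integer congruent to 1 or 2 modulo 4 is a sum of three squares. Hence $q'=q-2(n-2)-(n-1)\nu$ satisfies:
\[n^2/4\le q'<n^2/4+3n-1.\]
Let $b\equiv e-2-\sum a_i\pmod n$ with $0\le b<n$. Then $q'\equiv b(n-b)\pmod2$. Put $b^*=\max(b,n-b)$ and let $0\le j\le b^*/2$. If $b\ge n/2$, let $v$ have $j$ entries equal to 2 and $b-2j$ equal to 1. If $b<n/2$, let $v$ have $b+j$ entries equal to 2 and $n-b-2j$ equal to 1. The other entries are 0. In both cases the sum of the entries is congruent to $b$ and at most $3n/2$, and $q(v)=b(n-b)+2nj$. As $j$ and $\delta$ vary, $q(v)+2\delta$ takes all the values of the parity of $q'$ from $b(n-b)\le n^2/4$ up to a number which is at least:
\[b^*(2n-b^*)+n-2\ge 3n^2/4+n-2\ge n^2/4+3n-1.\]
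So it takes the value $q'$.

Let $n=4$, so that $q\ge10$. Choose $a_1\in\{0,1\}$ such that $b=e-2-a_1$ is odd. Then $q-4-3a_1=8j+3+2\delta$ with $j\ge0$ and $0\le\delta\le3$. By Gauss's theorem $8j+3=y_1^2+y_2^2+y_3^2$ with odd $y_i$. Changing the sign of $y_1$ if necessary, we may assume that $4$ divides $b+y_1+y_2+y_3$. The vector:
\[v=\tfrac14(b+y_1+y_2+y_3,\ b+y_1-y_2-y_3,\ b-y_1+y_2-y_3,\ b-y_1-y_2+y_3)\]
has integer entries with sum $b$, and $q(v)=8j+3$. Adding a multiple of $(1,1,1,1)$ changes neither $q(v)$ nor the sum modulo 4, so we may assume that the least entry is 0. Then $(\sum v_j)^2\le3\sum v_j^2$, which gives $(\sum v_j)^2\le3q(v)\le3(q-4)$.
\end{proof}
\end{claim}

For an integer $x$ let us put:
\[w=d-xs,\qquad q_x=\Phi(d,g)-\frac{w^2}s=2xd-x^2s+(s-4)d-2g+2.\]
We have $q_t=2(G(d,s)-g)+r(n-r)>2(n-1)^2\ge q_0(n)$. Let $x$ be the least integer with $q_x\ge q_0(n)$. Then $x\le t$, so $w\ge-n$. From $q_{x-1}<q_0(n)$ we get:
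\begin{equation}\label{E:q}
q_x<q_0(n)+2w+s.
\end{equation}
Moreover, by the hypotheses on $g$ and $d$:
\[w^2\le s(\Phi(d,g)-2)\le s(s-4)d+\frac{d^2}{s+1}\le\left(\frac{s-4}{12s}+\frac1{s+1}\right)d^2\le\frac{11}{60}d^2.\]
So $w\le3d/7$. Setting $\tau=d/s\ge12s$, we have $x\ge4\tau/7$.

Since $q_x\equiv(n-1)(xs-d)\pmod2$, we can apply Claim 5 with $e=xs-d$ and $q=q_x$. Let us check that:
\begin{equation}\label{E:cost}
n+\sum a_i+\sum v_j\le 4\tau/7.
\end{equation}
If $s\ge6$, then $\tau\ge72$ and $3(2w+s)/(s-2)\le\frac92(6\tau/7+1)<4\tau$. By \eqref{E:q} the left side of \eqref{E:cost} is at most $5s/2+2\sqrt\tau\le5\tau/24+\tau/4<4\tau/7$. If $s=5$, it is at most $5+\sqrt{90\tau/7+33}$, which is less than $4\tau/7$ for $\tau\ge60$.

The number $y=(w+\deg V)/n$ is an integer greater than $-1$. The class $C=xH+yF-V$ has degree $d$. By \eqref{E:cost} it is a nonnegative integral combination of the base point free classes $H$, $F$, $nH-Z_0$, $H-M_i$ and $H-L_j$. Finally:
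\[C^2=2xd-x^2s-q_x=2g-2-(s-4)d>0.\]
So the general member of $|C|$ is a smooth connected curve of genus $g$.
\end{proof}
\end{proposition}

\section{Curves on projected surfaces}

The remaining genera will be found on surfaces that in general are singular along a curve.

\begin{proposition}\label{P:low}
Every $g$ with $0\le g<d^2/(2s+2)$ occurs.
\begin{proof}
It is enough to find a smooth connected curve of degree $d$ and genus $g$ on an integral surface of degree $s$ in some $\PP^N$, $N\ge3$. Indeed, a general projection to $\PP^3$ embeds the curve and is finite and birational on the surface. If $s$ is even, we apply Theorem \ref{T:K3} directly.

If $s$ is odd, Theorem \ref{T:K3} gives such a curve $C$ on a K3 surface $S$ of degree $s+1\ge6$. By Riemann--Roch $S$ lies on a quadric $Q$. Since $d>s+1$, the curve $C$ is nondegenerate, so $Q$ does not contain all its secant lines. Hence the secant and tangent lines of $C$ lying in $Q$ sweep out a set of dimension at most 2. This set does not contain $S$, which is not covered by lines. A secant or tangent line of $C$ through a point of $S\setminus C$ must lie in $Q$. Therefore the projection from a general point of $S$ embeds $C$. It is birational on $S$, since the general secant line of $S$ is not in $Q$, and so the image of $S$ has degree $s$.
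\end{proof}
\end{proposition}

\begin{lemma}\label{L:mult}
Let $s=n+m$ with $n\ge2$ and $m\ge7$. Let $x\ge n+1$ be an integer such that $w=d-xs\ge(m-2)n$, and put:
\[\Psi(m,x)=(m-1)(mx+w)+\frac{w^2}s.\]
If $q=\Phi(d,g)-\Psi(m,x)$ satisfies $q_0(n)\le q\le(m-6)(n^2-1)/4$, then $g$ occurs.
\begin{proof}
Let $\pi:\widetilde\PP\to\PP^3$ be the blow-up of a line, and let $F$ be the class of the fibres of $\widetilde\PP\to\PP^1$, which are planes. The classes $H$ and $F$ are base point free, $H+F$ is very ample and $K_{\widetilde\PP}=-3H-F$. Let $N=m-5$, and let $F_0,\dots,F_N$ be distinct fibres, with equations $f_0,\dots,f_N$.

For $1\le i\le N$ let $P_i\subset F_i$ be a smooth plane curve of degree $b_i$, with $0\le b_i<n$ and:
\begin{equation}\label{E:cong}
\sum b_i\equiv xs-d-2\pmod n.
\end{equation}
Let $z$ be a linear form cutting a line $L$ on $F_0$, and let $0\le\delta\le n-2$. Take forms $A$ and $B$ of degrees $\delta-1$ and $\delta$ without common zeros on $L$ ($A=0$ if $\delta=0$). The ideal $(f_0^2,f_0z,z^2,f_0B-f_1zA)$ defines a double structure $Z_0$ on $L$ of genus $-\delta$. Let $V=Z_0\cup P_1\cup\dots\cup P_N$.

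The sheaves $\II_{Z_0}(nH+2F)$ and $\II_{P_i}(nH+F)$ are globally generated. Multiplying the sections of each of them by the remaining factors of $f=f_0^2f_1\cdots f_N$, we see that $\II_V(nH+(m-3)F)$ is globally generated. By Lemma \ref{L:Bert} the general $S\in|nH+mF|$ containing $V$ is integral and normal, and $V$ is Cartier on it. The linear system of these surfaces contains the multiples of $f$. So it restricts to a space of dimension at least 2 on each curve contracted by $\pi$, and the general $S$ contains none of these curves. Thus $\pi(S)$ is an integral surface of degree $s$, and the subschemes of length 2 of $S$ contracted by $\pi$ form a family of dimension at most 1.

By \eqref{E:cong}, $y=(w+\deg V)/n$ is an integer, and $y\ge m-2$. The class $C=xH+yF-V$ on $S$ has degree $d$. It is very ample, being the sum of $H+F$ and a base point free class. Its general member is smooth and connected and contains no contracted subscheme of length 2, so $\pi$ embeds it in $\PP^3$. Since $K_S=(n-3)H+(m-1)F$, adjunction gives:
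\begin{gather*}
-V^2=2(n-2)+2\delta+\sigma,\qquad\text{where }\sigma=\sum b_i(n-b_i),\\
2p_a(C)-2=2xd-x^2s+V^2+(n-3)d+(m-1)nx.
\end{gather*}
The last formula says that $\Phi(C)=\Psi(m,x)-V^2$. So we must solve the equation $\sigma+2\delta=q'$, where $q'=q-2(n-2)$.

Start from the solution of \eqref{E:cong} with $b_1=\dots=b_{N-1}=0$, for which $\sigma\le n^2/4\le q'$. Raise $b_1,\dots,b_{N-1}$ by one unit at a time until they all equal $\lfloor n/2\rfloor$, each time lowering $b_N$ by one modulo $n$. Each step changes $\sigma$ by at most $2(n-1)$, and at the end $\sigma\ge(N-1)(n^2-1)/4\ge q'$. So at some stage $0\le q'-\sigma<2(n-1)$. This number is even, being twice the difference between the genus obtained for $\delta=0$ and $g$. We take $\delta=(q'-\sigma)/2$.
\end{proof}
\end{lemma}

\begin{proposition}\label{P:small}
If $s\ge3000$ and $d<12s^2$, every $g$ with $d^2/(2s+2)\le g<G(d,s)-(s-2)^2$ occurs.
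\begin{proof}
Let $n_1=\lfloor(s-1)/3\rfloor$ and $m_1=s-n_1$. Consider the following sequence of pairs $(m,x)$: first $(m,t-m+1)$ for $m=14,\dots,m_1$, and then $(m_1,x)$ with $x$ decreasing to $n_1+1$. We use the notation of Lemma \ref{L:mult}. Since $s\le t\le12s$, all these pairs satisfy $x\ge n+1$, $w\ge(m-2)n$ and $n\ge(s-3)/3$.

For the first pair we have $x\le12s$ and $0<w\le13s$. So $\Psi\le2522s$, and:
\[q\ge2(s-2)^2-2522s\ge q_0(n).\]
For the last pair we have $x=n+1$ and $3n\le s-1$. So:
\[q=2xd-x^2s+(n-3)d+(m-1)nx-2g+2<(s-2)d+2-\frac{d^2}{s+1}<q_0(n).\]
In the first part of the sequence, the step leaving $(m,x)$ increases $\Psi$ by:
\[m(2x-m-1)+3w+(m+1)s\le2mt+4ms\le28ms.\]
In the second part it increases $\Psi$ by $(m-1)n+2w+s\le25s^2\le38ms$.

Take the last pair for which $q\ge q_0(n)$. Since $n$ does not increase along the sequence, we have $q<n^2/4+2s+38ms$. On the other hand, as $m\ge14$ and $(s-3)^2\ge2880s$:
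\[\frac{(m-6)(n^2-1)}4-\frac{n^2}4\ge\frac{mn^2}8-s\ge40ms-s\ge38ms+2s.\]
So Lemma \ref{L:mult} applies to this pair.
\end{proof}
\end{proposition}

\section{The possible genera}

We can now put the results together. The set $\Lambda$ is the one defined in \eqref{E:gaps}.

\begin{theorem}\label{T:main}
Let $s\ge5$ and $d=st-r>s(s-1)$, with $0\le r<s$. Suppose that $d\ge12s^2$ or that $s\ge3000$.
\begin{enumerate}
\item For every $g$ with $0\le g\le G(d,s)-2s+6$ there is a smooth connected curve $C\subset\PP^3$ of degree $d$ and genus $g$ with $s(C)=s$.
\item If $d\ge2s^2$ or $1\le r\le s/2$, such a curve exists if and only if $0\le g\le G(d,s)$ and $G(d,s)-g\notin\Lambda$.
\end{enumerate}
\begin{proof}
If $g<d^2/(2s+2)$, we apply Proposition \ref{P:low}. If $2s-6\le G(d,s)-g\le(s-2)^2$, we apply Proposition \ref{P:top}. The other genera in (1) are given by Proposition \ref{P:large} if $d\ge12s^2$, and by Proposition \ref{P:small} otherwise.

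In (2) the conditions are necessary by Theorem \ref{T:GP} and Proposition \ref{P:gaps}, since $d\ge2s^2$ implies $t\ge2s$. They are sufficient by (1) and the second statement of Proposition \ref{P:top}.
\end{proof}
\end{theorem}

For $s\ge7$ and $r=0$ we have $2s-7\in\Lambda$, so the constant $2s-6$ in (1) cannot be lowered. The same list describes Halphen's gaps, where curves with $s(C)>s$ are also allowed:

\begin{corollary}
Let $s\ge5$ and $d\ge12s^2$, or $s\ge3000$ and $d\ge2s^2$. Then $(d,g,s)$ is a Halphen gap if and only if $G(d,s)-g\in\Lambda$. In particular there is no gap with $g\le G(d,s+1)$, as conjectured in \cite{BE}.
\begin{proof}
Since $\varepsilon(r)\le s(s-1)/4$ and $d\ge2s^2$, we have:
\[2\big(G(d,s)-G(d,s+1)\big)\ge\frac{d^2}{s(s+1)}-d-\frac{s(s-1)}4\ge s(s-1)\left(\frac{2s}{s+1}-\frac14\right)>4s.\]
By Theorem \ref{T:GP} a curve with $s(C)>s$ has genus at most $G(d,s+1)$, which is less than $G(d,s)-2s$. So it cannot fill any of the values in $\Lambda$, and we conclude by Theorem \ref{T:main}.
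\end{proof}
\end{corollary}

Finally, we show that further genera are missing when $d$ is a little smaller than $2s^2$.

\begin{example}
Let $r=s-2$, so that $\Lambda=\emptyset$, and let $s\le t\le2s-8$. Then no $\Delta$ with $t-s+3\le\Delta\le s-5$ occurs. Indeed, a curve $C\subset S$ with such a defect has type $\Sigma_r$ by Lemmas \ref{L:type} and \ref{L:comb}. By Lemma \ref{L:link} we have $\II_{C/S}\cong\II_{\Gamma/S}(1-t)$, where $\Gamma$ has degree 2 and genus $-\Delta\le-3$. So $\Gamma$ is a double structure on a line $L$. The inclusion $\II_{C/S}\subset\OO_S$ gives a section of $\sHom(\II_{\Gamma/S},\OO_S)(t-1)$ that generates this sheaf at the generic point of $L$. By \eqref{E:double} we have surjections:
\[\sHom(\II_{\Gamma/S},\OO_S)(t-1)\to\omega_\Gamma(t+3-s)\to\OO_L(t+2-s-\Delta).\]
So $\Delta\le t-s+2$, a contradiction. Taking $t=2s-8$, we see that for every $s\ge8$ the list in Theorem \ref{T:main}(2) fails for $d=2s^2-9s+2$.
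\end{example}

\end{document}
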